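\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\numberwithin{equation}{section}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\cS}{\mathcal S}

\title{The Learnable Rooted Equilibria and the Limits of\\ Regulating Algorithmic Collusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A correlated equilibrium is \emph{rooted} if every player has an action that can be reached from each of her other actions through a chain of binding incentive constraints. Chains of length one give the information-value-free equilibria of Hartline, Wang, and Zhang, which are not learnable in general. We show that rooted equilibria are learnable in every game: a variant of regret matching guarantees rootedness against arbitrary opponents, at the usual rate.

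Our main result is that rootedness is the exact boundary. Consider any standard that requires no swap regret and, in addition, that enough incentive constraints bind. If the standard accepts every rooted outcome, it can be learned efficiently. Otherwise no algorithm can guarantee it unilaterally, and in many-player games meeting it to inverse-polynomial accuracy is PPAD-hard and takes exponentially many payoff queries, even for a central planner.

We also determine how much valuable information learning must generate. With $k$ actions and rewards in $[0,1]$, the minimax amount is $1-1/\lceil k/2\rceil$. For the regulation of algorithmic collusion, these results show that a regulator can forbid strict switching between separate regimes of play, such as turn-taking, and can forbid no other pattern of binding constraints.
\end{abstract}

\section{Introduction}\label{sec:intro}

We study which refinements of correlated equilibrium \citep{aumann} can be required of learning algorithms. The question arises in the regulation of algorithmic pricing. \citet{hlz} propose auditing each firm for no swap regret, which makes the outcome a correlated equilibrium. Such an outcome can still contain coordination that a regulator dislikes, for instance firms taking turns in a market. \citet{hwz} examine the stronger demand that the correlation be worthless to every player. They show that the resulting \emph{information-value-free equilibria} (IVFE) cannot be learned by a broad class of algorithms, and \citet{az} show that computing one is PPAD-complete in succinct games.

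These results dispose of one candidate. They do not tell us whether anything beyond no swap regret can be required. \citet{hwz} leave open how to separate the information that optimization needs from the information that serves coordination.

We approach the problem through a player's \emph{binding graph}. Its vertices are her actions. It has an edge from $a$ to $b$ if replacing $a$ by $b$, in all rounds where she played $a$, would have cost her nothing. A player without swap regret is information-value-free exactly when this graph contains a star, with every action pointing to one center. We call her \emph{rooted} if it contains a spanning tree of any shape directed toward a root. Table~\ref{tab} compares these requirements.

\begin{table}[htbp]
\centering
\begin{tabular}{l|l|l|l}
\textbf{Equilibrium} & \textbf{Binding graph} & \textbf{Information} & \textbf{Learnable}\\ \hline
Correlated & arbitrary & unrestricted & yes\\
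Rooted & contains a tree & no two separate regimes & yes\\
Information-value-free & contains a star & none of value & only with two actions
\end{tabular}
\caption{Three requirements on a player who has no swap regret}
\label{tab}
\end{table}

A \emph{standard} is any list of acceptable binding graphs that is closed under adding edges. Geometrically, it is a union of faces of the cone of no-swap-regret outcomes. Our question is:
\begin{quote}
\emph{Which standards can learning algorithms meet, and is there a strongest one?}
\end{quote}
One might expect that nothing beyond no swap regret is possible. Additional binding constraints are complementarity conditions, of the kind that makes Nash equilibrium hard, and the sets they define are not convex. We find that there is a strongest learnable standard, and that it is strictly stronger than no swap regret.

\begin{theorem*}[Informal]
A player with $k$ actions can guarantee to be rooted, against any opponents, with error $\sqrt{k/T}$ after $T$ rounds. Every standard that rejects even one spanning tree is impossible to guarantee unilaterally. In many-player games, meeting such a standard is PPAD-hard and requires exponentially many payoff queries.
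\end{theorem*}

The lower bounds make no assumption on the form of the algorithms. The two computational bounds hold for every fixed $k$, at accuracy inverse polynomial in the number of players.

\subsection{Implications}

\paragraph{What a regulator can require}
A player fails to be rooted exactly when her actions contain two disjoint \emph{regimes}, meaning sets of actions that she strictly prefers not to leave (Proposition~\ref{prop:basic}). Alternating between strict equilibria is the basic example. Learning never needs information of this kind, so it can be prohibited without prohibiting optimization. Every other pattern of binding constraints must be allowed, because for each spanning tree there is an environment in which a learner can make nothing outside that tree bind.

\paragraph{Computation and learning have the same boundary}
For games given by a full payoff table, \citet{hwz} separate what can be computed from what can be learned. For succinct many-player games, our classification shows that no standard separates the two. A planner who controls all players and chooses with hindsight can efficiently meet only the standards that each player could have met alone and online.

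\paragraph{The amount of unavoidable valuable information}
In a correlated equilibrium, a player's payoff can exceed that of her best fixed action by as much as $1-1/k$. We show that a no-swap-regret learner can keep this excess down to $1-1/\lceil k/2\rceil$ and no lower. Rooted learning attains the optimum.

\subsection{Related Work}

\paragraph{Information-value-free equilibria}
The closest papers are \citet{hwz} and \citet{az}. Our reward vectors extend the three-action example of the former, in which a binding constraint stops the learner from reusing an action. The latter prove PPAD-hardness and a $2^{\Omega(n)}$ query bound for IVFE with a sufficiently large constant number of actions. Their bounds hold at constant accuracy, and their PPAD-hardness holds in polymatrix games. In those respects their results on IVFE are stronger than ours. Their argument uses information-value-freeness to collapse the variance of play. A general standard may allow a great deal of variance, so we need a different reduction. It applies to every standard that omits a tree, and to IVFE already with three actions.

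\paragraph{Learning with non-negative regret}
Follow-the-regularized-leader has non-negative best-in-hindsight regret \citep{gm,gmm}. \citet{az} observe the same for external regret matching with suitable tie-breaking, and deduce that the coarse analogue of IVFE is tractable. See also the reduced Hannan set in \citet{vz}. These results keep one constraint binding. Ours keeps $k-1$ constraints binding while maintaining no swap regret.

\paragraph{Regret matching and trees}
Our algorithm is the invariant-distribution form of regret matching \citep{fv,hm} with a new rule for selecting the invariant distribution. The analysis is the projection argument of \citet{blackwell}, applied to a non-convex set. The re-rooting step is familiar from the Markov chain tree theorem \citep{at}, which \citet{adf} used to analyze internal regret. Minimum-cost trees also select outcomes in the theory of stochastic stability \citep{young}.

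\paragraph{Refinements of correlated equilibrium}
Binding incentive constraints are central to dual reduction \citep{myerson} and to the position of Nash equilibria in the correlated equilibrium polytope \citep{nau}. \citet{acs} show that all no-swap-regret algorithms have the same asymptotic menu of outcomes. Menus are convex, and the convex hull of the rooted regret matrices contains every no-swap-regret matrix, so the refinement studied here is invisible to them.

\paragraph{Hardness of equilibria}
We reduce from the Pure-Circuit problem of \citet{dfhm}, and we adapt their construction to obtain the query bound from that of \citet{babichenko}. Placing a fresh hard instance inside a conditional event resembles the hardness proofs for sparse equilibria in Markov games \citep{fgk}.

\subsection{Organization}
Section~\ref{sec:model} defines standards, rooted equilibria, and learnability. Section~\ref{sec:results} states the results and explains the main ideas. Section~\ref{sec:discussion} returns to regulation and lists open questions. Complete proofs are in the appendices.

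\section{Equilibrium Concept and Learning}\label{sec:model}

There are $n$ players. Each has the action set $[k]=\{1,\dots,k\}$, with $k\ge2$, and a payoff function $u_i:[k]^n\to[0,1]$.

\subsection{Standards and the Rooted Equilibrium}

For a distribution $\tau$ over action profiles, the \emph{regret matrix} of player $i$ is
\[
R^i_{ab}=\E_{s\sim\tau}\big[\mathbf 1\{s_i=a\}\,\big(u_i(b,s_{-i})-u_i(s)\big)\big].
\]
The distribution is a correlated equilibrium if all these entries are at most zero. The \emph{$\eps$-binding graph} of a regret matrix $R$ is the directed graph
\[
B_\eps(R)=\{(a,b):a\ne b,\ R_{ab}\ge-\eps\}.
\]
An action that is never played has an edge to every other action.

A \emph{tree} is a directed graph on $[k]$ with the following form. One action, the \emph{root}, has no outgoing edge. Every other action $a$ has exactly one, to its \emph{parent} $\pi(a)$. Following edges from any action leads to the root. A \emph{star} is a tree in which the root is the parent of every other action.

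\begin{definition}
A \emph{standard} is a family $\cS$ of directed graphs on $[k]$ that is closed under adding edges. A regret matrix $R$ is \emph{$\eps$-compliant} with $\cS$ if $R_{ab}\le\eps$ for all $a,b$ and $B_\eps(R)\in\cS$. A distribution is $\eps$-compliant if every player's regret matrix is.

The \emph{rooted standard} consists of the graphs that contain a tree. A \emph{rooted equilibrium} is a distribution that is $0$-compliant with it.
\end{definition}

If $R$ is $\eps$-compliant and $R'$ differs from it by at most $\eps'$ in each entry, then $R'$ is $(\eps+\eps')$-compliant.

The \emph{value of information} to a player is the amount by which she outperforms her best fixed action:
\[
\Val(R)=-\max_b\sum_aR_{ab}.
\]
An IVFE is a correlated equilibrium in which $\Val\le0$ for every player. A \emph{regime} of a player is a nonempty set of actions that no edge of $B_0(R)$ leaves.

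\begin{proposition}\label{prop:basic}
Let $\tau$ be a correlated equilibrium.
\begin{enumerate}
\item It is an IVFE if and only if every player's graph $B_0(R^i)$ contains a star. Hence every Nash equilibrium and every IVFE is rooted.
\item It is rooted if and only if no player has two disjoint regimes.
\item If $\tau$ is a lottery over two or more strict pure Nash equilibria, it is not rooted.
\end{enumerate}
\end{proposition}

\subsection{Learning a Standard}

We use the full-feedback model. In round $t=1,\dots,T$ the player chooses a distribution $p^t$ over $[k]$ and then observes a reward vector $r^t\in[0,1]^k$. Her regret matrix is
\[
R_{ab}=\frac1T\sum_{t=1}^Tp^t_a\,(r^t_b-r^t_a).
\]
Her swap regret is $\sum_a\max_bR_{ab}$ and her best-in-hindsight regret is $-\Val(R)$. In a repeated game, where $r^t$ lists her expected payoffs against the others' mixed actions, $R$ is her regret matrix under the empirical distribution of play.

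\begin{definition}
A standard is \emph{unilaterally learnable} if, for every $\eps>0$ and all sufficiently large $T$, some randomized algorithm is $\eps$-compliant with probability at least $1-\eps$ on every fixed sequence of $T$ reward vectors.
\end{definition}

The definition is generous to the learner, which strengthens the impossibility result. The algorithm we construct is deterministic, does not know $T$, and handles adaptive opponents.

We also consider a planner who searches for a compliant distribution offline. In the \emph{query model}, the planner submits pure profiles and learns all payoffs at them. This covers every learning dynamic that observes payoffs against realized actions, including dynamics in which the players cooperate. In the \emph{succinct model}, the planner receives a description of the game and outputs a mixture of polynomially many product distributions. Our succinct games have the \emph{polynomial expectation property}: expected payoffs under product distributions can be computed in polynomial time. Correlated equilibria of such games can be computed efficiently \citep{pr}.

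\section{The Classification}\label{sec:results}

We begin with the algorithm. Write $x^+=\max\{x,0\}$ and $x^-=\max\{-x,0\}$.

\begin{definition}[Rooted regret matching]\label{def:alg}
Keep the cumulative regret matrix $X$, initially zero. In each round:
\begin{enumerate}
\item Find a tree $\Gamma$ of minimum cost $\sum_{(a,b)\in\Gamma}(X_{ab}^-)^2$, over all choices of root.
\item Let $Z$ consist of the root of $\Gamma$ and all actions reachable from it along edges with $X_{ab}>0$.
\item Play a distribution $p$ supported on $Z$ such that $\sum_ap_aX^+_{ab}=p_b\sum_cX^+_{bc}$ for every $b$.
\item Observe $r$ and add $p_a(r_b-r_a)$ to each entry $X_{ab}$.
\end{enumerate}
\end{definition}

Step 1 takes polynomial time \citep{edmonds}. In Step 3, $p$ is a stationary distribution of the Markov chain with transition rates $X^+$. One supported on $Z$ exists because the chain cannot leave $Z$.

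\begin{theorem}\label{thm:learn}
For every $T$ and every reward sequence, rooted regret matching is $\sqrt{(k-1)/T}$-compliant with the rooted standard.
\end{theorem}

\begin{proof}[Proof sketch]
Consider the distance from $X$ to the set of rooted regret matrices. It has two sources: positive entries, and negative entries on the cheapest tree. Stationarity cancels the first-order change in the positive entries, as in ordinary regret matching. The negative tree entries do not change at all. If an action in $Z$ had a costly tree edge, we could move the root to that action along positive edges, which are free, and obtain a cheaper tree.
\end{proof}

Our main result says that no other standard can be learned unless this algorithm already meets it.

\begin{theorem}\label{thm:main}
Fix $k\ge2$ and a standard $\cS$.
\begin{enumerate}
\item[(a)] Suppose $\cS$ contains every tree. Then $\cS$ is unilaterally learnable. In any $n$-player game, uncoupled dynamics with sampled actions produce an $\eps$-compliant distribution with probability at least $3/4$ in $\lceil4nk/\eps^2\rceil$ rounds. Each round uses $nk$ payoff queries and polynomial time.
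\item[(b)] Suppose $\cS$ omits some tree. Then there is a constant $c=c(k)$ such that:
\begin{enumerate}
\item[(i)] $\cS$ is not unilaterally learnable;
\item[(ii)] finding an $n^{-c}$-compliant distribution is PPAD-hard in succinct $n$-player games with the polynomial expectation property;
\item[(iii)] for infinitely many $n$, finding one with probability at least $3/4$ requires $2^{\Omega(n^{1/(2k-2)})}$ payoff queries.
\end{enumerate}
\end{enumerate}
\end{theorem}

Part (b) does not presuppose that compliant distributions exist. If $\cS$ accepts all Nash equilibria, they always do.

\begin{proof}[Proof sketch of (b)]
Let $\Gamma$ be an omitted tree, and number the actions so that children precede their parents.

\emph{Construction.} For each action $a$ we define a reward vector $y^a$. It makes $a$ best and the parent of $a$ a close second. It also makes every earlier action worse than its own parent. Nature presents $y^1,\dots,y^k$ in order, with increasing stakes. In stage $a$ the learner must play $a$, because Nature might stop there. She cannot reuse $a$ much afterwards, because the edge to its parent is almost binding. Thus action $a$ is associated almost entirely with $y^a$, and no edge outside $\Gamma$ binds. This gives (i).

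\emph{Removing time.} A planner chooses with hindsight, so Nature's schedule has no force against him. We replace it with $k-1$ nested levels of a hard Boolean circuit with feedback. A gate at level $a$ is a group of players. Its output is 1 when all of them play $a$, and its input switches on the reward vectors after $y^a$. When the input is off, the group must play $a$. When it is on, there are two possibilities. The group may stop playing $a$, in which case it works as a NOT gate. Or it may go on playing $a$ part of the time, in which case it has completed stage $a$ of Nature's schedule.

\emph{Analysis.} If some gate completes its stage, we condition on its input being on and descend to a new copy of the circuit, built from the players of that gate. A descent through all levels would end at a player whose binding graph lies inside $\Gamma$. The descent therefore stops at a copy in which every gate works, and that copy yields a solution of the hard problem.
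\end{proof}

Two families of standards show how sharp the boundary is. Both statements are immediate from Theorem~\ref{thm:main}.

\begin{corollary}
The standard ``some action is reachable from every action in at most $j$ binding steps'' falls under (a) if $j\ge k-1$ and under (b) otherwise. In particular, IVFE falls under (b) for every $k\ge3$. The standard ``at least $j$ incentive constraints bind'' falls under (a) if $j\le k-1$ and under (b) otherwise.
\end{corollary}

Our last theorem concerns the amount of valuable information, as opposed to its pattern.

\begin{theorem}\label{thm:value}
Let $\kappa=\lceil k/2\rceil$. Rooted regret matching guarantees
\[
\Val(R)\le1-\frac1\kappa+2\sqrt{\frac{k-1}T}.
\]
Conversely, for every $\gamma\in(0,1/2)$ there is a finite set of reward vectors with the following property. Any algorithm that has no swap regret on all sequences from this set has $\Val(R)\ge1-1/\kappa-2\gamma-o(1)$ on one of them. For a randomized algorithm, both statements refer to the expected regret matrix.
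\end{theorem}

\citet{hwz} ask whether some condition weaker than information-value-freeness is unilaterally achievable and forces convergence to an IVFE when all players satisfy it. They conjecture that none is. Theorem~\ref{thm:value} confirms this for $k\ge3$. Let the opponent have constant payoffs and one action for each vector in the finite set. She is information-value-free however she plays, so she satisfies any weaker condition. A learner with the conjectured condition would then have no swap regret and vanishing $\Val$ on all sequences from the set, which is impossible.

\section{Discussion}\label{sec:discussion}

\subsection{Algorithmic Collusion}

Suppose two firms can each serve one of two territories, and each strictly prefers to avoid the other. If they exchange territories every week, neither has any swap regret, so an audit for swap regret accepts the arrangement. An audit for rootedness rejects it, because each firm has two regimes. The second audit uses only the matrix of pairwise regrets that underlies the first. By Theorem~\ref{thm:learn}, a firm can be sure to pass it whatever its competitors do.

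Theorem~\ref{thm:main} marks the end of this approach. A rule that rejects one more pattern of binding constraints can be failed by a firm through no fault of its own. Such a rule can also be intractable to satisfy when all firms cooperate. Theorem~\ref{thm:value} gives the corresponding limit for a numerical cap on the value of information.

Rootedness restricts the form of correlation, and it does not by itself imply competitive prices. For example, it permits a permanent division of the two territories, which is a Nash equilibrium.

\subsection{Open Questions}

Our computational lower bounds use inverse-polynomial accuracy. It is open whether every standard that omits a tree is already hard at constant accuracy, as IVFE is with enough actions. For numerical caps we have determined only the unilateral threshold, and we do not know whether a planner can efficiently go below $1-1/\lceil k/2\rceil$. Finally, it would be useful to identify pricing games in which rootedness lowers the highest sustainable prices.

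\begin{thebibliography}{99}\small
\bibitem[Anagnostides et al.(2022)]{adf} I. Anagnostides, C. Daskalakis, G. Farina, M. Fishelson, N. Golowich, and T. Sandholm. Near-optimal no-regret learning for correlated equilibria in multi-player general-sum games. \emph{STOC}, 2022.
\bibitem[Anagnostides and Zheng(2026)]{az} I. Anagnostides and W. Zheng. Algorithmic collusion and the complexity of information-value-free equilibria. arXiv:2609.22757, 2026.
\bibitem[Anantharam and Tsoucas(1989)]{at} V. Anantharam and P. Tsoucas. A proof of the Markov chain tree theorem. \emph{Statistics \& Probability Letters}, 8, 1989.
\bibitem[Arunachaleswaran et al.(2024)]{acs} E. R. Arunachaleswaran, N. Collina, and J. Schneider. Pareto-optimal algorithms for learning in games. \emph{EC}, 2024.
\bibitem[Aumann(1974)]{aumann} R. Aumann. Subjectivity and correlation in randomized strategies. \emph{Journal of Mathematical Economics}, 1, 1974.
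\bibitem[Babichenko(2016)]{babichenko} Y. Babichenko. Query complexity of approximate Nash equilibria. \emph{Journal of the ACM}, 63, 2016.
\bibitem[Blackwell(1956)]{blackwell} D. Blackwell. An analog of the minimax theorem for vector payoffs. \emph{Pacific Journal of Mathematics}, 6, 1956.
\bibitem[Deligkas et al.(2024)]{dfhm} A. Deligkas, J. Fearnley, A. Hollender, and T. Melissourgos. Pure-Circuit: Tight inapproximability for PPAD. \emph{Journal of the ACM}, 71, 2024. arXiv:2209.15149.
\bibitem[Edmonds(1967)]{edmonds} J. Edmonds. Optimum branchings. \emph{Journal of Research of the National Bureau of Standards}, 71B, 1967.
\bibitem[Foster et al.(2023)]{fgk} D. J. Foster, N. Golowich, and S. Kakade. Hardness of independent learning and sparse equilibrium computation in Markov games. \emph{ICML}, 2023.
\bibitem[Foster and Vohra(1999)]{fv} D. P. Foster and R. Vohra. Regret in the on-line decision problem. \emph{Games and Economic Behavior}, 29, 1999.
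\bibitem[Gofer and Mansour(2016)]{gm} E. Gofer and Y. Mansour. Lower bounds on individual sequence regret. \emph{Machine Learning}, 103, 2016.
\bibitem[Guzm\'an et al.(2021)]{gmm} C. Guzm\'an, N. Mehta, and A. Mortazavi. Best-case lower bounds in online learning. \emph{NeurIPS}, 2021.
\bibitem[Hart and Mas-Colell(2000)]{hm} S. Hart and A. Mas-Colell. A simple adaptive procedure leading to correlated equilibrium. \emph{Econometrica}, 68, 2000.
\bibitem[Hartline et al.(2024)]{hlz} J. Hartline, S. Long, and C. Zhang. Regulation of algorithmic collusion. \emph{Symposium on Computer Science and Law}, 2024.
\bibitem[Hartline et al.(2026)]{hwz} J. Hartline, C. Wang, and C. Zhang. The computable but not learnable information-value-free equilibria and regulation of algorithmic collusion. arXiv:2607.27128, 2026.
\bibitem[Hirsch et al.(1989)]{hpv} M. Hirsch, C. Papadimitriou, and S. Vavasis. Exponential lower bounds for finding Brouwer fixed points. \emph{Journal of Complexity}, 5, 1989.
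\bibitem[Myerson(1997)]{myerson} R. Myerson. Dual reduction and elementary games. \emph{Games and Economic Behavior}, 21, 1997.
\bibitem[Nau et al.(2004)]{nau} R. Nau, S. Gomez Canovas, and P. Hansen. On the geometry of Nash equilibria and correlated equilibria. \emph{International Journal of Game Theory}, 32, 2004.
\bibitem[Papadimitriou and Roughgarden(2008)]{pr} C. Papadimitriou and T. Roughgarden. Computing correlated equilibria in multi-player games. \emph{Journal of the ACM}, 55, 2008.
\bibitem[Viossat and Zapechelnyuk(2013)]{vz} Y. Viossat and A. Zapechelnyuk. No-regret dynamics and fictitious play. \emph{Journal of Economic Theory}, 148, 2013.
\bibitem[Young(1993)]{young} H. P. Young. The evolution of conventions. \emph{Econometrica}, 61, 1993.
\end{thebibliography}

\clearpage
\section*{Appendices}
\appendix

\section{Omitted Proofs in Section~\ref{sec:model}}

\subsection{Proof of Proposition~\ref{prop:basic}}

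(1) All entries of $R$ are non-positive. Hence $\sum_aR_{ab}\ge0$ holds exactly when $R_{ab}=0$ for all $a$, that is, when the star with root $b$ is binding. In a Nash equilibrium this holds for any action $b$ in the player's support.

(2) A root is reachable from every action, so it belongs to every regime. Conversely, every strongly connected component with no outgoing edge is a regime, and every action can reach such a component. If no two regimes are disjoint, there is only one such component. Any action in it is then reachable from all actions, and shortest paths to that action give a tree.

(3) Some player uses two different actions $a$ and $a'$ in the lottery. Strictness gives $R_{ab}<0$ for all $b\ne a$, and likewise for $a'$. So $\{a\}$ and $\{a'\}$ are disjoint regimes. \qed

\section{Omitted Proofs in Section~\ref{sec:results}}

\subsection{Proof of Theorem~\ref{thm:learn} and Theorem~\ref{thm:main}(a)}

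Define
\[
\Phi(X)=\sum_{a,b}(X_{ab}^+)^2+\min_\Gamma\sum_{(a,b)\in\Gamma}(X_{ab}^-)^2 .
\]
This is the squared Euclidean distance from $X$ to the set of non-positive matrices that vanish on some tree. If $\Phi(X)\le\eps^2T^2$, then $X/T$ is $\eps$-compliant with the rooted standard.

Fix a round. Let $X,\Gamma,Z,p$ be as in Definition~\ref{def:alg}, and let $\rho$ be the root of $\Gamma$.

\begin{lemma}\label{lem:reroot}
Every $a\in Z\setminus\{\rho\}$ has $X_{a\pi(a)}\ge0$.
\end{lemma}
\begin{proof}
Take a simple path $\rho=a_0,a_1,\dots,a_l=a$ whose edges have $X_{a_ja_{j+1}}>0$. Delete from $\Gamma$ the outgoing edges of $a_1,\dots,a_l$, and add the edges of the path. Every action except $a$ now has one outgoing edge. Starting anywhere, these edges follow $\Gamma$ until they first meet the path, which they do because the path contains $\rho$. They then follow the path to $a$. The new graph is therefore a tree with root $a$. The added edges cost nothing, and $(a,\pi(a))$ was deleted. Since $\Gamma$ has minimum cost, that edge also costs nothing.
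\end{proof}

Let $Y$ be obtained from $X$ by setting to zero all positive entries and all entries on $\Gamma$. Then $Y$ is non-positive and vanishes on $\Gamma$, and $\|X-Y\|^2=\Phi(X)$. By Lemma~\ref{lem:reroot}, $(X-Y)_{ab}=X^+_{ab}$ whenever $a\in Z$. The increment $\Delta_{ab}=p_a(r_b-r_a)$ vanishes for $a\notin Z$. Hence
\begin{equation}\label{eq:orth}
\langle X-Y,\Delta\rangle=\sum_{a,b}p_aX^+_{ab}(r_b-r_a)=\sum_br_b\Big(\sum_ap_aX^+_{ab}-p_b\sum_cX^+_{bc}\Big)=0 .
\end{equation}
Also $\|\Delta\|^2\le(k-1)\sum_ap_a^2\le k-1$. It follows that
\[
\Phi(X+\Delta)\le\|X+\Delta-Y\|^2\le\Phi(X)+k-1 .
\]
After $T$ rounds $\Phi(X)\le(k-1)T$, which proves Theorem~\ref{thm:learn}.

A standard that contains every tree contains the rooted standard, so it is unilaterally learnable. For the sampled dynamics, each player $i$ independently draws $s_i$ from her distribution $p$. She observes $r_b=u_i(b,s_{-i})$ for all $b$ and uses the increment $\Delta_{ab}=\mathbf 1\{s_i=a\}(r_b-r_a)$. Conditional on the past and on $s_{-i}$, this has mean $p_a(r_b-r_a)$. So \eqref{eq:orth} holds in expectation, and $\|\Delta\|^2\le k-1$ still holds. Thus $\E\,\Phi(X)\le(k-1)T$ after $T$ rounds.

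The matrix $X/T$ is the player's regret matrix under the empirical distribution of the sampled profiles. By Markov's inequality and a union bound, some player fails to be $\eps$-compliant with probability at most $nk/(\eps^2T)\le1/4$. The entries of $X$ are sums of payoff differences, so each round takes polynomial time. \qed

\subsection{Reward vectors for a tree}

For the rest of the proof of Theorem~\ref{thm:main}, fix a tree $\Gamma\notin\cS$. No subgraph of $\Gamma$ belongs to $\cS$. Rename the actions so that $k$ is the root and $\pi(a)>a$ for all $a<k$. Let $\delta=1/(8k)$ and define $y^1,\dots,y^k\in[0,1]^k$ by
\[
y^a_b=\begin{cases}1&\text{if }b=a,\\ 1-\delta&\text{if }a<k\text{ and }b=\pi(a),\\ b/(2k)&\text{otherwise.}\end{cases}
\]
In the next lemma, $m_{ja}$ is the weight with which the vector $y^j$ occurs while action $a$ is played.

\begin{lemma}\label{lem:weights}
Let $m_{ja}\ge0$ and $J_j=\sum_am_{ja}$. Suppose that $R_{ab}=\sum_jm_{ja}(y^j_b-y^j_a)$ is at most $\eps$ for all $a,b$, where $\eps>0$.
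\begin{enumerate}
\item For every $a$, \ $J_a-m_{aa}\le8k\big(k\eps+\sum_{j\ne a}J_j\big)$.
\item If $m_{aa}>16k\big(\eps+\sum_{j<a}J_j\big)$ for every $a$, then $B_\eps(R)\subseteq\Gamma$. In particular $R$ is not $\eps$-compliant with $\cS$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $b\ne a$ we have $y^a_a-y^a_b\ge\delta$. Hence $\eps\ge R_{ba}\ge\delta m_{ab}-\sum_{j\ne a}m_{jb}$. Sum over $b\ne a$.

(2) Fix $a$ and put $e=\eps+\sum_{j<a}J_j$. Suppose first that $a<k$. For $j>a$ we have $a\notin\{j,\pi(j)\}$, so $y^j_a=a/(2k)$, whereas $y^j_{\pi(a)}\ge\pi(a)/(2k)\ge(a+1)/(2k)$. Therefore
\[
\eps\ge R_{a\pi(a)}\ge-\delta m_{aa}+\frac1{2k}\sum_{j>a}m_{ja}-\sum_{j<a}m_{ja},
\]
which gives $\sum_{j>a}m_{ja}\le m_{aa}/4+2ke$. This inequality is trivial when $a=k$.

Now let $b\ne a$ with $(a,b)\notin\Gamma$. Then $y^a_b\le1/2$, so
\[
R_{ab}\le-\frac{m_{aa}}2+\sum_{j\ne a}m_{ja}\le-\frac{m_{aa}}4+(2k+1)e<-(2k-1)e\le-\eps.\qedhere
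\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(b)(i)}

Let $\Lambda=100k$ and $\eps=\Lambda^{-k}/k^2$, and let $T$ be a multiple of $k$. Divide the rounds into $k$ equal stages. In stage $j$ the reward vector is $\Lambda^{j-k}y^j$. The regret matrix has the form required by Lemma~\ref{lem:weights}, with
\[
m_{ja}=\frac{\Lambda^{j-k}}T\sum_{t\in\text{stage }j}p^t_a,\qquad J_j=\frac{\Lambda^{j-k}}k .
\]
For every $a$ we have $k\eps+\sum_{j<a}J_j\le3J_a/\Lambda$.

For $a\in[k]$, let the $a$th \emph{truncation} be the sequence in which all rewards after stage $a$ are replaced by zero. The $k$th truncation is the full sequence. Suppose an algorithm is $\eps$-compliant with probability at least $1-\eps$ on each truncation. Since $k\eps<1$, some fixing of its randomness makes it compliant on all of them.

With the randomness fixed, the algorithm acts identically on the $a$th truncation and on the full sequence through the end of stage $a$. Apply Lemma~\ref{lem:weights}(1) to that truncation, in which the later weights vanish. It gives
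\[
m_{aa}\ge\Big(1-\frac{24k}\Lambda\Big)J_a=0.76J_a>0.48J_a\ge16k\Big(\eps+\sum_{j<a}J_j\Big).
\]
This holds for every $a$. By Lemma~\ref{lem:weights}(2), the algorithm is not compliant on the full sequence, a contradiction. \qed

\subsection{From networks to games}

Parts (ii) and (iii) use the same reduction, from the following problem.

\begin{definition}
A \emph{network} has a set $V$ of $N\ge2$ nodes. Each node $v$ has a monotone function $h_v:\{0,1\}^V\to\{0,1\}$ that does not depend on coordinate $v$. Some disjoint ordered pairs $(v,v')$ with $h_v=h_{v'}$ are designated as \emph{twins}.

For $z\in\{0,1,\bot\}^V$, let $z^0$ and $z^1$ be obtained by replacing every $\bot$ with $0$ and with $1$, respectively. The assignment $z$ is a \emph{solution} if:
\begin{itemize}
\item $h_v(z^1)=0$ implies $z_v=1$, and $h_v(z^0)=1$ implies $z_v=0$;
\item in each pair of twins, at least one node is \emph{pure}, meaning that its value is not $\bot$.
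\end{itemize}
\end{definition}

\paragraph{Construction}
Given a network, set
\[
Q_k=32k^2N^k,\qquad Q_a=Q_{a+1}^7\quad(1\le a<k),\qquad \eps=Q_1^{-13}.
\]
The players are the strings in $V^{k-1}$, so $n=N^{k-1}$. For fixed $k$ there is a constant $c$ with $\eps\ge2n^{-c}$.

A \emph{prefix} is a string over $V$ of length between $0$ and $k-1$. We define Boolean functions of the action profile, starting from $S_\emptyset=1$. For a prefix $w$ of length $a-1\le k-2$ and a node $v$, let
\begin{align*}
O_{wv}&=\mathbf 1\{\text{every player whose name begins with }wv\text{ plays }a\},\\
I_{wv}&=h_v\big((O_{wu})_{u\in V}\big),\\
S_{wv}&=S_w\,I_{wv}.
\end{align*}
These are the output of gate $wv$, its input, and the indicator that all inputs along the prefix are on.

The \emph{gain} $K_{a,v}$ is $2Q_a^3$ if $v$ is the second node of a pair of twins, and $2Q_a$ otherwise. The \emph{stakes} are $\iota_\emptyset=Q_1^{-6}$ and $\iota_{wv}=K_{a,v}\,\iota_w$. Any product of gains, with at most one from each of the levels $a,\dots,k-1$, is at most
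\begin{equation}\label{eq:gain}
\prod_{l=a}^{k-1}Q_l^4\le Q_a^{14/3}\le Q_a^5 .
\end{equation}
In particular $\iota_w\le1/Q_1\le1/k$ for every prefix $w$.

Write $i[j]$ for the prefix of length $j-1$ of a string $i$. The payoff of player $i$ is
\[
u_i(b,s_{-i})=\sum_{j=1}^k\iota_{i[j]}\,S_{i[j]}\,y^j_b\in[0,1].
\]
This is well defined. Since $h_v$ ignores coordinate $v$, the input $I_{wv}$ depends only on players whose names begin with $wu$ for some $u\ne v$. So no $S_{i[j]}$ depends on the action of $i$.

\begin{lemma}\label{lem:reduction}
Let $\tau$ be $\eps$-compliant with $\cS$ in this game. There is a prefix $w$, of some length $a-1\le k-2$, such that $\Pr_\tau[S_w=1]>0$ and the following assignment is a solution of the network. With $o_v=\Pr_\tau[O_{wv}=1\mid S_w=1]$,
\[
z_v=\begin{cases}0&\text{if }o_v<Q_a^{-5},\\ 1&\text{if }o_v\ge1-1/(2N),\\ \bot&\text{otherwise.}\end{cases}
\]
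\end{lemma}

\begin{proof}
Put $J_w=\iota_w\Pr[S_w=1]$. The regret matrix of player $i$ has the form required by Lemma~\ref{lem:weights}, with
\[
m^i_{jb}=\iota_{i[j]}\Pr[S_{i[j]}=1,\ s_i=b]\qquad\text{and}\qquad\sum_bm^i_{jb}=J_{i[j]} .
\]
Call a prefix $w$ of length $a-1$, where $1\le a\le k$, \emph{advanced} if
\begin{align}
k\eps+\sum_{l<j}J_{w[l]}&\le Q_j^{-6}J_{w[j]}&&\text{for all }j\le a,\label{eq:g1}\\
m^i_{jj}&\ge Q_j^{-5}J_{w[j]}&&\text{for all }j<a\text{ and all players $i$ beginning with }w.\label{eq:g2}
\end{align}
The empty prefix is advanced, because $k\eps\le Q_1^{-12}=Q_1^{-6}J_\emptyset$.

\emph{Step 1: no prefix of length $k-1$ is advanced.} Such a prefix would be a player $i$. Lemma~\ref{lem:weights}(1) and \eqref{eq:g1} give $m^i_{kk}\ge(1-8kQ_k^{-6})J_{i[k]}\ge Q_k^{-5}J_{i[k]}$. Together with \eqref{eq:g2} and \eqref{eq:g1}, this shows that for every $j\le k$,
\[
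m^i_{jj}\ge Q_j\Big(k\eps+\sum_{l<j}J_{i[l]}\Big)>16k\Big(\eps+\sum_{l<j}J_{i[l]}\Big).
\]
By Lemma~\ref{lem:weights}(2), player $i$ is not compliant, a contradiction.

Let $w$ be a longest advanced prefix, and let its length be $a-1\le k-2$. By \eqref{eq:g1}, $J_w>0$. Write $Q=Q_a$, $K_v=K_{a,v}$, and $x_v=\Pr[I_{wv}=1\mid S_w=1]$. Then $J_{wv}=K_vx_vJ_w$.

\emph{Step 2: if $K_vx_v\le1/Q$, then $z_v=1$.} Let $i$ begin with $wv$. For $j>a$ we have $S_{i[j]}\le S_{wv}$, so \eqref{eq:gain} gives
\[
J_{i[j]}\le Q_{a+1}^5J_{wv}\le Q_{a+1}^{-2}J_w .
\]
By Lemma~\ref{lem:weights}(1) and \eqref{eq:g1},
\[
\Pr[s_i\ne a\mid S_w=1]=\frac{J_w-m^i_{aa}}{J_w}\le8k\big(Q^{-6}+kQ_{a+1}^{-2}\big)\le\frac{16k^2}{Q_k}=\frac1{2N^k}.
\]
A union bound over at most $N^{k-1}$ players gives $o_v\ge1-1/(2N)$.

\emph{Step 3: if $K_vx_v\ge Q$, then $z_v=0$.} Suppose instead that $o_v\ge Q^{-5}$. We show that $wv$ is advanced, which contradicts the choice of $w$. Every player $i$ beginning with $wv$ has $m^i_{aa}\ge o_vJ_w\ge Q^{-5}J_w$, which is \eqref{eq:g2} for $j=a$. Moreover,
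\[
k\eps+\sum_{l\le a}J_{w[l]}\le2J_w\le\frac{2J_{wv}}Q\le Q_{a+1}^{-6}J_{wv},
\]
which is \eqref{eq:g1} for $j=a+1$. The remaining conditions are inherited from $w$.

\emph{Step 4: $z$ is a solution.} Suppose $h_v(z^1)=0$. By monotonicity, $I_{wv}=1$ requires $O_{wu}=1$ for some $u$ with $z_u=0$. Hence $x_v\le NQ^{-5}$ and $K_vx_v\le2NQ^{-2}\le1/Q$. Step 2 gives $z_v=1$.

Suppose $h_v(z^0)=1$. Then $I_{wv}=0$ requires $O_{wu}=0$ for some $u$ with $z_u=1$. Hence $x_v\ge1/2$ and $K_vx_v\ge Q$. Step 3 gives $z_v=0$.

Finally, twins $(v,v')$ have $x_v=x_{v'}=x$, with gains $2Q$ and $2Q^3$. If $x\le1/(2Q^2)$, then $z_v=1$ by Step 2. Otherwise $z_{v'}=0$ by Step 3.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(b)(ii)}

An instance of Pure-Circuit consists of gates on three distinct nodes, with each node the output of exactly one gate. A solution assigns values in $\{0,1,\bot\}$ to the nodes subject to the following rules.
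\begin{itemize}
\item A NOR gate outputs $1$ if both inputs are $0$, and outputs $0$ if either input is $1$.
\item A PURIFY gate has one input and two outputs. At least one output is pure. If the input is pure, both outputs equal it.
\end{itemize}
Finding a solution is PPAD-complete \citep{dfhm}.

We translate an instance into a network. For the output $v$ of a NOR gate, let $h_v$ be the OR of the two inputs. For a PURIFY gate with input $u$, add a node $u'$ with $h_{u'}(z)=z_u$. Make the two outputs twins, both with the function $z\mapsto z_{u'}$. Every solution of the network restricts to a solution of the instance.

For fixed $k$, the game of Lemma~\ref{lem:reduction} has a description of polynomial size. Each input $I_{wv}$ is an OR of at most two conjunctions over disjoint groups of players. The factors of $S_w$ depend on disjoint sets of players, none of whom begins with $w$, whereas $O_{wv}$ depends only on players who do. Under a product distribution we can therefore compute expected payoffs, $\Pr[S_w=1]$, and $\Pr[S_w=O_{wv}=1]$ exactly in polynomial time.

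Given an $n^{-c}$-compliant mixture of product distributions, compute the assignment of Lemma~\ref{lem:reduction} for each of the polynomially many prefixes. One of them is a solution, and each can be checked. \qed

\subsection{Proof of Theorem~\ref{thm:main}(b)(iii)}

We use the following theorem of \citet{babichenko}, which extends \citet{hpv} to randomized algorithms. There are constants $\lambda,\eps_0>0$ for which the following task requires $2^{\Omega(d)}$ queries. Given a function $f:[0,1]^d\to[0,1]^d$ that is $\lambda$-Lipschitz in the maximum norm, find with probability at least $2/3$ a point $x$ with $\|f(x)-x\|_\infty\le\eps_0$.

We encode this task as a network, following the copying and sorting scheme of \citet{dfhm}.

\begin{lemma}\label{lem:brouwer}
There is a network with $\Theta(d^2)$ nodes in which each function $h_v$ can be evaluated with at most one query to $f$, and from any solution of which one can read off a point $x$ with $\|f(x)-x\|_\infty\le\eps_0$.
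\end{lemma}
\begin{proof}
Let $M=\lceil(\lambda+1)/\eps_0\rceil$, $D=dM$, and $L=(M+1)(D+1)$. For $\alpha\in[d]$, let $\sigma_\alpha(x)=1$ if $f_\alpha(x)>x_\alpha$ or $x_\alpha=0$, and let $\sigma_\alpha(x)=0$ otherwise. Label $1$ implies $f_\alpha(x)\ge x_\alpha$, and label $0$ implies $f_\alpha(x)\le x_\alpha$. The label is $1$ when $x_\alpha=0$ and $0$ when $x_\alpha=1$.

\emph{Construction.} Create nodes $u_{\alpha j}$ for $\alpha\in[d]$ and $j\in[M]$. Attach to each of them a chain of $L$ PURIFY gates, implemented as in the previous proof. Each gate after the first reads the second output of its predecessor. Call the first outputs $c_{\alpha j\ell}$, for $\ell\in[L]$. In any solution, at most one of these $L$ copies is $\bot$, because all values after a $\bot$ copy are pure. If $u_{\alpha j}$ is pure, all its copies equal it. Give each copy a negation $\bar c_{\alpha j\ell}$, whose function is the value of that copy.

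When all copies with index $\ell$ are Boolean, they define a point $x^\ell$ by $x^\ell_\alpha=\frac1M\sum_jc_{\alpha j\ell}$. Create nodes $g_{\alpha\ell}$. The function of $g_{\alpha\ell}$ equals $1$ in exactly two cases:
\begin{itemize}
\item some pair $(c,\bar c)$ with index $\ell$ equals $(1,1)$;
\item all pairs with index $\ell$ are complementary and $\sigma_\alpha(x^\ell)=1$.
\end{itemize}
This function is monotone, since raising a bit of a complementary pair produces $(1,1)$. It needs at most one query to $f$. Finally, the function of $u_{\alpha j}$ is $\mathbf 1\{\sum_\ell g_{\alpha\ell}\ge j(D+1)\}$. The network has $\Theta(DL)=\Theta(d^2)$ nodes.

\emph{Analysis.} Fix a solution $z$. Call $\ell$ \emph{clean} if all copies with index $\ell$ are pure. At most $D$ indices are not clean. For clean $\ell$, the node $g_{\alpha\ell}$ has the pure value $1-\sigma_\alpha(x^\ell)$.

The values of $\sum_\ell g_{\alpha\ell}$ under $z^0$ and $z^1$ thus differ by at most $D$, while the thresholds are $D+1$ apart. So for each $\alpha$, at most one node $u_{\alpha j}$ is $\bot$. It follows that any two clean points are within $1/M$ of each other in the maximum norm.

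Suppose all clean points have $\sigma_\alpha=1$. Then the sum under $z^1$ is at most $D$, so every $u_{\alpha j}$ is $1$. Clean points then have $x_\alpha=1$ and label $0$, a contradiction. Suppose all clean points have $\sigma_\alpha=0$. Then the sum under $z^0$ is at least $L-D\ge M(D+1)$, so every $u_{\alpha j}$ is $0$. Clean points then have $x_\alpha=0$ and label $1$, again a contradiction.

Both labels therefore occur among the clean points, in every coordinate. By the Lipschitz bound, every clean point $x$ has $\|f(x)-x\|_\infty\le(\lambda+1)/M\le\eps_0$.
\end{proof}

Apply Lemma~\ref{lem:reduction} to this network. The game has $n=\Theta(d^{2k-2})$ players, and a payoff query can be answered with $\mathrm{poly}(d)$ queries to $f$.

Suppose an algorithm makes $q$ payoff queries and outputs an $n^{-c}$-compliant distribution with probability at least $3/4$. Draw $O(\eps^{-2}\log(nk))$ profiles from its output. By Hoeffding's inequality, with probability at least $0.99$ their empirical distribution changes no regret entry by more than $\eps/2$. Since $n^{-c}\le\eps/2$, it is then $\eps$-compliant. With $\mathrm{poly}(d)$ further queries to $f$, we compute the assignment for every prefix and find one that solves the network.

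We have found an approximate fixed point with probability above $2/3$, using $(q+1)\,\mathrm{poly}(d)$ queries. Hence $q\ge2^{\Omega(d)}=2^{\Omega(n^{1/(2k-2)})}$. \qed

\subsection{Proof of Theorem~\ref{thm:value}}

\paragraph{Upper bound}
Let $\eps=\sqrt{(k-1)/T}$ and $W_{ab}=\frac1T\sum_tp^t_ar^t_b\ge0$. The player's payoff is $U=\sum_aW_{aa}\le1$, and the fixed action $b$ earns $F_b=\sum_aW_{ab}$. By Theorem~\ref{thm:learn}, there is a tree in which $W_{a\pi(a)}\ge W_{aa}-\eps$ for every action $a$ other than the root.

Consider two sets: the actions at even depth, and the actions at odd depth together with the root. Their sizes add up to $k+1$, so one of them, say $C$, has at most $\kappa$ elements. Every action is in $C$ or has its parent in $C$. Hence
\[
\kappa\max_bF_b\ge\sum_{b\in C}F_b\ge U-k\eps,
\]
and $\Val(R)=U-\max_bF_b\le1-1/\kappa+2\eps$.

\paragraph{Lower bound}
Divide the rounds into $\kappa$ equal stages. We may assume that $\kappa$ divides $T$, since giving zero rewards in the leftover rounds changes all quantities by $O(1/T)$. In stage $j$:
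\begin{itemize}
\item action $2j-1$ has reward $1$;
\item action $2j$, if it exists, has reward $1-\gamma^2$;
\item all other even actions have reward $\gamma$, and all other odd actions have reward $0$.
\end{itemize}
The finite set in the theorem consists of these $\kappa$ vectors and the zero vector.

Suppose the algorithm has $R_{ab}\le\eps$ on this sequence and on all its truncations, where $\eps=o(1)$. Let $m_{ja}=\frac1T\sum_{t\in\text{stage }j}p^t_a$. For a randomized algorithm, take expectations throughout. Constants in $O(\cdot)$ depend only on $k$ and $\gamma$.

Call a pair $(j,a)$ \emph{idle} if $a$ is even or $a>2j-1$. If $(j,a)$ is idle, so is $(l,a)$ for every $l<j$. In stage $j$, action $2j-1$ beats every other action by at least $\gamma^2$. For an idle pair, the sequence truncated after stage $j$ therefore gives
\[
\eps\ge R_{a,2j-1}\ge\gamma^2m_{ja}-\sum_{l<j}m_{la}.
\]
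By induction on $j$, every idle pair has $m_{ja}=O(\eps)$.

Next let $a=2l-1$ with $l<\kappa$. On the full sequence,
\[
\eps\ge R_{a,2l}=-\gamma^2m_{la}+\gamma\sum_{j\ne l}m_{ja}.
\]
Since $m_{la}\le1/\kappa$, we get $\sum_{j>l}m_{ja}\le\gamma/\kappa+\eps/\gamma$.

These two cases cover all pairs $(j,a)$ with $a\ne2j-1$. The player therefore puts total weight at least $1-\gamma-O(\eps)$ on actions with reward $1$. No fixed action earns more than $1/\kappa+\gamma$. Hence $\Val(R)\ge1-1/\kappa-2\gamma-O(\eps)$. \qed

\end{document}
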